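\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathsf{e}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}

\title{A short proof that testable affine-invariant properties are estimable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatami and Lovett proved that if an affine-invariant property of functions $\F_p^n\to[R]$ can be tested with a constant number of queries, then the distance to it can be estimated with a constant number of queries, by reading a random affine subspace. We give a short proof of their theorem. Its only non-elementary input is the inverse theorem for the Gowers norms. It needs no strong decomposition theorem and no theory of the rank or depth of polynomials.

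The difficulty is to turn repairs of the function on small subspaces into a repair on the whole space. We view the local repairs as one exchangeable random function, and we obtain the global repair by conditioning.
\end{abstract}

\section{Introduction}

The linearity test of Blum, Luby and Rubinfeld~\cite{BLR} showed that a few random evaluations can tell a linear function from one that is far from linear. The theory of property testing~\cite{RS} asks which other properties admit such tests. A more demanding task is to estimate how far the input is from the property~\cite{PRR}. Fischer and Newman~\cite{FN} proved that for dense graphs the two tasks can be solved for the same properties. Hatami and Lovett~\cite{HL} proved the algebraic counterpart, for the affine-invariant properties whose systematic study began with Kaufman and Sudan~\cite{KS}. This article gives a simpler proof of their result.

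Throughout, a prime $p$ and an integer $R\ge2$ are fixed, $\F=\F_p$, and $[R]$ is a set of size $R$. We abbreviate $f\circ A$ to $fA$. An \emph{embedding} is an injective affine map. Random affine maps and random embeddings are uniformly distributed.

\subsection{Testability}

Let $\cP$ be a property of functions $\F^n\to[R]$, $n\in\mathbb N$. It is \emph{affine-invariant} if $f\in\cP$ implies $fA\in\cP$ for every affine bijection $A$ of the domain. Put $\dist(f,g)=\Pr_x[f(x)\ne g(x)]$. Let $\dist(f,\cP)$ be the minimum of $\dist(f,g)$ over $g\in\cP$ with the same domain as $f$, or $1$ if there is no such $g$. We call $f$ \emph{$\eps$-far} from $\cP$ if $\dist(f,\cP)>\eps$.

\begin{definition}[Testability]
The property $\cP$ is \emph{testable} if for every $\eps\in(0,1)$ there is a randomized, possibly adaptive, algorithm with the following behavior. Given $n$ and oracle access to $f:\F^n\to[R]$, it makes a number of queries bounded independently of $n$. It accepts if $f\in\cP$ and rejects if $f$ is $\eps$-far from $\cP$, in each case with probability at least $2/3$.

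The property is \emph{obliviously testable} if for every $\eps$ there are $k$ and $\cH\subseteq[R]^{\F^k}$ such that, for all $n\ge k$, the algorithm can be taken to be: choose a random embedding $C:\F^k\to\F^n$ and accept if $fC\in\cH$.
\end{definition}

The analysis in~\cite{HL} uses the oblivious form. We treat both forms.

\subsection{Our contribution}

Let $\cP_\delta=\{f:\dist(f,\cP)\le\delta\}$. We prove the following theorem, which includes the correctness of the natural test proposed in~\cite{HL}.

\begin{theorem}[Hatami and Lovett]\label{thm:main}
If $\cP$ is a testable affine-invariant property, then $\cP_\delta$ is testable for every $\delta>0$. If $\cP$ is obliviously testable, then so is $\cP_\delta$. In that case, for every $\eps>0$, all sufficiently large $m$, all $n\ge m$ and all $f:\F^n\to[R]$, a random embedding $A:\F^m\to\F^n$ satisfies
\[
\E_A\,|\dist(fA,\cP)-\dist(f,\cP)|\le\eps .
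\]
\end{theorem}

We derive it from a statement about optimization. A \emph{cost} of dimension $k$ is a function $\phi:[R]^{\F^k}\times[R]^{\F^k}\to[0,2]$. For $f,g:\F^n\to[R]$ and a random affine map $C:\F^k\to\F^n$, put
\[
\val_\phi(f,g)=\E_C\phi(fC,gC),\qquad \opt_\phi(f)=\min_{g:\F^n\to[R]}\val_\phi(f,g).
\]

\begin{theorem}[Sampling]\label{thm:sampling}
For every $k$ and $\eps>0$ there is $m_0$ such that for every cost $\phi$ of dimension $k$, all $n\ge m\ge m_0$ and all $f:\F^n\to[R]$, a random embedding $A:\F^m\to\F^n$ satisfies
\[
\E_A\,|\opt_\phi(fA)-\opt_\phi(f)|\le\eps .
\]
\end{theorem}

The proof is by compactness, so it gives no explicit bound on $m_0$.

\subsection{Proof overview}

The distance from $f$ to a testable property is close to $\opt_\phi(f)$, where $\phi$ charges $g$ for differing from $f$ and for being rejected by the tester. A good $g$ for $f$ restricts to a good solution for most restrictions $fA$. The real task is the converse: given a good solution $h$ for each $fA$, find one for $f$.

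Approximate $f$ in a Gowers norm by a function of a polynomial map $P$. As $m$ grows, the random triple $(PA,fA,h)$ converges to a random function $(X,Y,Y')$ on $\F^\infty$ whose law is affine-invariant. This object can be restricted to a space of any dimension, in particular to the domain of $f$. We restrict it, \emph{condition on the event $X=P$}, and call the other two components $f'$ and $h'$. Then $h'$ is a good solution for $f'$. Moreover $f'$ is close to $f$ in the Gowers norm, since both are close to the same function of $P$. As $\opt_\phi$ is continuous in that norm, we are done.

For this to work, the event $X=P$ must have positive probability, and conditioning on it must preserve local statistics. Proposition~\ref{prop:regular} achieves both by appending a few more polynomials to $P$. It is proved by induction on the degree, and the conditioning trick also drives the induction.

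\subsection{Comparison with earlier work}

The proof in~\cite{HL} regularizes $f$, regularizes a repair of $fA$ compatibly, and pulls the new polynomials back to $\F^n$. Besides the inverse theorem, it relies on a strong three-part decomposition, the theorem that biased polynomials have low rank, the regularity lemma for non-classical polynomials, and two theorems of Bhattacharyya, Fischer, Hatami, Hatami and Lovett~\cite{BFHHL}: equidistribution over affine forms and testability of degree-structural properties. Yoshida's characterizations~\cite{Y1,Y2} build on the same machinery. We use the statement of the inverse theorem, itself a deep result, and none of these further results. Their role is taken by Proposition~\ref{prop:regular}, which we prove in full.

Several ingredients have precedents. Replacing membership in $\cP$ by a penalty is the first step in the work of Carenini and Seth on graphs~\cite{CS}. They too approximate a repair by a function of the input and a few labels, as we do in Lemma~\ref{lem:continuity}. Theorem~\ref{thm:sampling} is an affine analogue of the sampling theorem for dense constraint satisfaction~\cite{AFKK}. Our limit objects are the affine-exchangeable measures studied in~\cite{CGS}; see also~\cite{HHH}. We use no structure theorem for them. Claim~\ref{cl:exact} passes from approximate to exact dependence on polynomials of lower degree, as do Green and Tao~\cite{GT09} and Kaufman and Lovett~\cite{KL}, though by a different argument. Claim~\ref{cl:invariance} is a relative form of the equidistribution theorem of~\cite{BFHHL}, and its proof uses the known monotonicity of the bias of multilinear forms~\cite{Lov}. Condition (a) of Definition~\ref{def:regular} is akin to the universality of high-rank polynomials of Kazhdan and Ziegler~\cite{KZ}.

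\section{Background}

\paragraph{Notation.}
Let $\T=\mathbb R/\Z$ and $\e(t)=e^{2\pi it}$. Characters of a finite abelian group are homomorphisms to $\T$. Norms and conditional expectations of functions on $\F^n$ refer to the uniform measure.

For fixed $k$, a random affine map $\F^k\to\F^n$ is an embedding with probability $1-o_n(1)$. This has the following consequence.
\begin{itemize}
\item[(S)] Let $A:\F^m\to\F^n$ be a random embedding and $C:\F^k\to\F^m$ an independent random affine map. Then $AC$ is within statistical distance $o_m(1)$ of a random affine map $\F^k\to\F^n$.
\end{itemize}

\subsection{Uniformity norms and non-classical polynomials}

Let $G$ be an abelian group. For $P:\F^n\to G$ write $D_hP(x)=P(x+h)-P(x)$. We call $P$ a \emph{polynomial of degree at most $d$} if $D_{h_1}\cdots D_{h_{d+1}}P=0$ for all $h_1,\dots,h_{d+1}$. For $d\ge1$ the form
\[
\partial^dP(h_1,\dots,h_d)=D_{h_1}\cdots D_{h_d}P(x)
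\]
is then independent of $x$ and additive in each argument. It is therefore killed by $p$. So $pP$ has degree at most $d-1$, and $p^dP$ is constant.

If $G$ is a vector space over $\F$, these are the usual polynomials: sums of terms $\ell_1(x)\cdots\ell_d(x)\kappa$, with $\ell_s:\F^n\to\F$ affine and $\kappa\in G$. For any $G$, distinct polynomials of degree at most $d$ satisfy
\begin{equation}\label{eq:mindist}
\dist(P,P')\ge2^{-d-1}.
\end{equation}
Indeed, if they differ at $x$, then they differ at another vertex of every $(d+1)$-dimensional cube based at $x$. For a random cube, each of these other vertices is uniformly distributed.

For $F:\F^n\to\mathbb C$ let $\Delta_hF(x)=F(x+h)\overline{F(x)}$. For $d\geq1$ the Gowers seminorm is defined by $\|F\|_{U^d}^{2^d}=\E_{x,h}\Delta_{h_1}\cdots\Delta_{h_d}F(x)$. For a polynomial $P:\F^n\to\T$ of degree at most $d$, the definition gives
\begin{equation}\label{eq:phase}
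\|F\e(P)\|_{U^{d+1}}=\|F\|_{U^{d+1}},\qquad \|\e(P)\|_{U^d}^{2^d}=\E_h\e(\partial^dP(h)).
\end{equation}
We use two standard consequences of the Cauchy--Schwarz inequality~\cite{Gow,GT10}. If $|F_\omega|\le1$ for all $\omega\in\{0,1\}^d\setminus\{0\}$, then
\begin{equation}\label{eq:gcs}
\Big|\E_{x,h}F(x)\prod_{\omega\ne0}F_\omega(x+\omega\cdot h)\Big|\le\|F\|_{U^d};
\end{equation}
in particular $|\E F|\le\|F\|_{U^d}$. If $|F_y|\le1$ for all $y\in\F^k$, $d=p^k$, and $C:\F^k\to\F^n$ is a random affine map, then
\begin{equation}\label{eq:gvn}
\Big|\E_C\prod_{y\in\F^k}F_y(Cy)\Big|\le\min_y\|F_y\|_{U^{d+1}}.
\end{equation}

\begin{theorem}[Inverse theorem; Tao and Ziegler~\cite{TZ}]\label{thm:inverse}
For all $d\ge0$ and $\gamma>0$ there is $c>0$ such that the following holds for all $n$. If $F:\F^n\to\mathbb C$ has $|F|\le1$ and $\|F\|_{U^{d+1}}\ge\gamma$, then $|\E F\e(-Q)|\ge c$ for some polynomial $Q:\F^n\to\T$ of degree at most $d$.
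\end{theorem}

It enters only through the following energy increment, in the style of Frieze and Kannan~\cite{FK}.

\begin{lemma}[Weak regularity]\label{lem:weak}
For all $d\ge0$ and $\gamma>0$ there is a finite abelian group $G$ such that the following holds. For any two functions $f,h$ on $\F^n$, with arbitrary ranges, there is a polynomial $Q:\F^n\to G$ of degree at most $d$ with
\[
\big\|1_{f=a}\big(1_{h=b}-\E[1_{h=b}\mid f,Q]\big)\big\|_{U^{d+1}}\le\gamma\qquad\text{for all }a,b.
\]
\end{lemma}

\begin{proof}
Start with $Q=0$. If the bound fails for $a,b$, then Theorem~\ref{thm:inverse} gives $Q'$ such that $1_{h=b}-\E[1_{h=b}\mid f,Q]$ has inner product at least $c$ in absolute value with $1_{f=a}\e(Q')$. After subtracting a constant, $Q'$ takes values in $p^{-d}\Z/\Z$. Replace $Q$ by $(Q,Q')$. Since $1_{f=a}\e(Q')$ is a function of $(f,Q,Q')$, this moves $\E[1_{h=b}\mid f,Q]$ by at least $c$ in $L^2$. By Pythagoras, the quantity $\sum_b\|\E[1_{h=b}\mid f,Q]\|_2^2\in[0,1]$ grows by at least $c^2$. So the process stops within $c^{-2}$ steps, and we can take $G=(p^{-d}\Z/\Z)^{\lceil c^{-2}\rceil}$.
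\end{proof}

\subsection{Limits of functions}

Fix a non-principal ultrafilter on $\mathbb N$. All limits are taken along it, and ``almost all $i$'' means all $i$ in some set of the ultrafilter. Thus every bounded sequence has a limit, and a sequence in a finite set is constant for almost all $i$.

Let $\F^\infty=\bigcup_n\F^n$. An \emph{array} is a random function $X$ from $\F^\infty$ to a finite set such that, for each $k$, the law of $XC$ is the same for all embeddings $C:\F^k\to\F^\infty$. We write $X_U$ for the restriction of $X$ to $U$.

Let $F_i:\F^{n_i}\to\Sigma$ be functions, possibly random, where $\Sigma$ is a fixed finite set and $n_i\to\infty$. Their \emph{limit} is the array $X$ defined by
\[
\Pr[X_{\F^k}=v]=\lim_i\Pr[F_iC=v]\qquad(k\ge0,\ v\in\Sigma^{\F^k}),
\]
where $C:\F^k\to\F^{n_i}$ is a random affine map independent of $F_i$. These laws are consistent under embeddings, so $X$ exists by Kolmogorov's extension theorem. If the $F_i$ are polynomials of degree at most $d$, then almost surely so is every $X_{\F^k}$.

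\section{Testability and optimization}

We first express the distance as an optimum. The argument combines the usual passage to a canonical tester~\cite{GoT} with the penalty of~\cite{CS}.

\begin{lemma}\label{lem:penalty}
Let $\cP$ be a testable affine-invariant property and $\eps\in(0,1)$. There are $k,n_0$ and costs $\phi_n$ of dimension $k$ such that $|\opt_{\phi_n}(f)-\dist(f,\cP)|\le\eps$ for all $n\ge n_0$ and $f:\F^n\to[R]$. If $\cP$ is obliviously testable, then $\phi_n$ can be taken independent of $n$.
\end{lemma}

\begin{proof}
By a majority vote, take a tester for proximity $\eps$ with error at most $\eps/2$ and $q$ queries. Given $g$, run it on $gT$ for a random affine bijection $T$. By invariance this is still a tester. For fixed coins its decision tree has at most $k=R^q$ internal nodes. So for $n\ge k$, all points it might query lie in the image of an embedding $E:\F^k\to\F^n$ that depends only on the coins. The verdict depends only on the coins and $gTE$, and $TE$ is a random embedding independent of the coins. Now replace this embedding by a random affine map $C$. For large $n$ we obtain $\rho_n:[R]^{\F^k}\to[0,1]$ such that $r(g)=\E_C\rho_n(gC)$ satisfies
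\[
r(g)\le\eps\ \text{ if }g\in\cP,\qquad r(g)\ge1-\eps\ \text{ if $g$ is $\eps$-far from }\cP .
\]
In the oblivious case, let $\rho_n$ instead be the majority vote of the given test on sufficiently many fixed, affinely independent subspaces of a large $\F^k$. The restrictions of $C$ to these subspaces are independent random affine maps. So the same bounds hold for large $n$, and $\rho_n$ does not depend on $n$.

Put $\phi_n(v,w)=1_{v(0)\ne w(0)}+\rho_n(w)$, so that $\val_{\phi_n}(f,g)=\dist(f,g)+r(g)$. Taking $g$ to be a nearest member of $\cP$ (or $g=f$ if there is none) gives $\opt_{\phi_n}(f)\le\dist(f,\cP)+\eps$. Conversely, if $g$ is $\eps$-far from $\cP$ then $r(g)\ge1-\eps\ge\dist(f,\cP)-\eps$, and otherwise $\dist(f,g)\ge\dist(f,\cP)-\eps$.
\end{proof}

Next we show that the optimum is continuous in the Gowers norm.

\begin{lemma}\label{lem:continuity}
Let $\phi$ be a cost of dimension $k$, and let $d=p^k$. For every $\zeta>0$ there is $L$ such that, uniformly over $f,f':\F^n\to[R]$,
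\[
\opt_\phi(f)\le\opt_\phi(f')+\zeta+L\max_a\|1_{f=a}-1_{f'=a}\|_{U^{d+1}}+o_n(1).
\]
\end{lemma}

\begin{proof}
Let $h$ attain $\opt_\phi(f')$. Put $M=2p^kR^{2p^k}$, and apply Lemma~\ref{lem:weak} to $f',h$ with $\gamma=\zeta/M$ to get $Q:\F^n\to G$. Let
\[
\lambda_{ab}(x)=\Pr_z[h(z)=b\mid f'(z)=a,\ Q(z)=Q(x)],
\]
with value $1/R$ if the condition is empty. Choose $g$ at random, independently at each point, setting $g(x)=b$ with probability $\lambda_{f(x)b}(x)$.

Put $F_{ab}=1_{f=a}\lambda_{ab}$ and $F'_{ab}=1_{f'=a}1_{h=b}$. By Fourier expansion on $G$, the function $\lambda_{ab}$ is a combination of $|G|$ phases $\e(\chi Q)$ with coefficients of modulus at most $1$. Also $\|1_{f'=a}\lambda_{ab}-F'_{ab}\|_{U^{d+1}}\le\gamma$ by the choice of $Q$. Hence, by \eqref{eq:phase},
\[
\|F_{ab}-F'_{ab}\|_{U^{d+1}}\le\gamma+|G|\,\|1_{f=a}-1_{f'=a}\|_{U^{d+1}}.
\]
Now
\[
\val_\phi(f',h)=\sum_{v,w}\phi(v,w)\E_C\prod_{y\in\F^k}F'_{v(y)w(y)}(Cy).
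\]
The same expression with $F$ in place of $F'$ equals $\E_g\val_\phi(f,g)$, up to an error $o_n(1)$ from non-injective $C$. Replace the factors one at a time and apply \eqref{eq:gvn}. The two expressions differ by at most $M\max_{a,b}\|F_{ab}-F'_{ab}\|_{U^{d+1}}$, so $L=M|G|$ works.
\end{proof}

\section{Regular sequences of polynomials}

In this section $V_i=\F^{n_i}\subset\F^\infty$, with $n_i\to\infty$. A \emph{polynomial sequence} $P$ of degree at most $d$ is a sequence of polynomials $P_i:V_i\to G$ of degree at most $d$, where the finite abelian group $G$ does not depend on $i$.

\begin{definition}\label{def:regular}
A polynomial sequence $P$ with limit $X$ is \emph{regular} if the following hold.
\begin{itemize}
\item[(a)] $\Pr[X_{V_i}=P_i]>0$ for almost all $i$.
\item[(b)] For every array $(X,Y)$ whose first component has the law of $X$, and all finite affine subspaces $W\subseteq U$ of $\F^\infty$, the conditional law of $Y_W$ given $X_U$ depends only on $X_W$.
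\end{itemize}
\end{definition}

The definition is designed so that anything which accompanies $X$ in the limit can be made to accompany $P_i$ on all of $V_i$.

\begin{lemma}[Conditioning]\label{lem:condition}
Let $P$ be regular with limit $X$, and let $(X,Y)$ be an array. For almost all $i$, let $Y_i$ be distributed as $Y_{V_i}$ conditioned on $X_{V_i}=P_i$. Then for every embedding $C:\F^k\to V_i$,
\begin{equation}\label{eq:local}
\Pr[Y_iC=w]=\Pr[Y_{\F^k}=w\mid X_{\F^k}=P_iC].
\end{equation}
Consequently the random functions $(P_i,Y_i)$ have limit $(X,Y)$.
\end{lemma}

\begin{proof}
The conditioning is legitimate by (a). Equation \eqref{eq:local} is (b) with $U=V_i$ and $W$ the image of $C$. A random affine map $C$ is an embedding with probability $1-o(1)$, and the law of $P_iC$ tends to that of $X_{\F^k}$. Averaging \eqref{eq:local} gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:regular}
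For every polynomial sequence $P$ of degree at most $d$ there is a polynomial sequence $Q$ of degree at most $d$ such that $(P,Q)$ is regular.
\end{proposition}

The rest of this section proves the proposition by induction on $d$. If $d=0$, then almost all $P_i$ equal the same constant, and $P$ is regular. Let $d\ge1$, let $G$ be the target group of $P$, and define
\[
\Lambda=\Big\{\text{characters $\chi$ of $G$}:\ \lim_i\|\e(\chi P_i)\|_{U^d}>0\Big\},\qquad K=\bigcap_{\chi\in\Lambda}\ker\chi .
\]
For every character $\chi$, the polynomial $p\chi P_i$ has degree at most $d-1$, so $p\chi\in\Lambda$ by \eqref{eq:phase}. Hence $pK=0$, and $K$ is a vector space over $\F$. Let $\bar P_i:V_i\to G/K$ be the reduction of $P_i$. We show that $\bar P_i$ is determined by polynomials of lower degree, and that what remains of $P_i$ is as random as possible.

\begin{claim}\label{cl:exact}
There are a regular polynomial sequence $Q$ of degree at most $d-1$ and a map $\Gamma$ such that $\bar P_i=\Gamma(Q_i)$ for almost all $i$.
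\end{claim}

\begin{proof}
We first find an approximation. Apply Lemma~\ref{lem:weak} with degree $d-1$, a small $\gamma$, $f$ constant and $h=P_i$, to get $Q_i$. For $\chi\in\Lambda$, the function $F=\e(\chi P_i)-\E[\e(\chi P_i)\mid Q_i]$ has $\|F\|_{U^d}\le|G|\gamma$. By the definition of $\partial^d$,
\[
\sum_{\omega\in\{0,1\}^d\setminus\{0\}}(-1)^{|\omega|}P_i(x+\omega\cdot h)=-P_i(x)+(-1)^d\partial^dP_i(h).
\]
Apply \eqref{eq:gcs} with $F_\omega=\e((-1)^{|\omega|}\chi P_i)$. Using \eqref{eq:phase} and $\E F\e(-\chi P_i)=\|F\|_2^2$, we get
\[
\|F\|_2^2\cdot\|\e(\chi P_i)\|_{U^d}^{2^d}\le|G|\gamma .
\]
Thus $\lim_i\|F\|_2^2=O(\gamma)$, where the implied constant depends only on the sequence $P$.

Let $x$ be uniform, and let $x'$ be uniform in the level set of $Q_i$ containing $x$. Then $\E|\e(\chi P_i(x))-\e(\chi P_i(x'))|^2=2\|F\|_2^2$. Distinct values of $\e\circ\chi$ are at least $1/|G|$ apart, so a union bound over $\Lambda$ gives $\lim_i\Pr[\bar P_i(x)\ne\bar P_i(x')]=O(\gamma)$. Choose the best $x'$ in each level set. For $\gamma$ small enough, this yields a map $\Gamma_0$ with
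\[
\lim_i\dist(\bar P_i,\Gamma_0(Q_i))\le\theta:=2^{-d-4}.
\]
There are only finitely many possible maps, so $\Gamma_0$ can be taken independent of $i$. By the induction hypothesis we may append coordinates to $Q$, which $\Gamma_0$ ignores, and assume that $Q$ is regular.

We now make the approximation exact. Let $(Z,Y)$ be the limit of $(Q_i,\bar P_i)$, and let $Y_i$ be $Y_{V_i}$ conditioned on $Z_{V_i}=Q_i$. By Lemma~\ref{lem:condition}, $(Q_i,Y_i)$ has the same limit as $(Q_i,\bar P_i)$. Hence $\lim_i\E\dist(Y_i,\Gamma_0(Q_i))\le\theta$, and so $\lim_i\E\dist(Y_i,\bar P_i)\le2\theta$. Both $Y_i$ and $\bar P_i$ are polynomials of degree at most $d$, so \eqref{eq:mindist} gives
\[
\lim_i\Pr[Y_i\ne\bar P_i]\le2^{d+1}\cdot2\theta=1/4 .
\]
Therefore, for almost all $i$ and for \emph{every} $x\in V_i$, the most likely value of $Y_i(x)$ is $\bar P_i(x)$. By \eqref{eq:local} with $k=0$, the law of $Y_i(x)$ is the law of $Y(0)$ given $Z(0)=Q_i(x)$. So we can take $\Gamma(z)$ to be the most likely value of $Y(0)$ given $Z(0)=z$.
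\end{proof}

Fix this $Q$, with target group $H$, and let $(X,Z)$ be the limit of $(P_i,Q_i)$.

\begin{claim}\label{cl:invariance}
Let $U\subset\F^\infty$ be a finite affine subspace and $q:U\to K$ a polynomial of degree at most $d$. Then $(X_U+q,Z_U)$ has the same law as $(X_U,Z_U)$.
\end{claim}

\begin{proof}
We may assume that $U=\F^k$ and $q=\ell_1\cdots\ell_d\,\kappa$, with $\ell_s:U\to\F$ affine and $\kappa\in K$. We compare Fourier coefficients on $(G\times H)^U$. The coefficient of the law of $(X_U,Z_U)$ at a character $(\chi_y,\chi'_y)_{y\in U}$ is $\lim_i\E_C\e(S_i(C))$, where
\[
S_i(C)=\sum_{y\in U}\big(\chi_yP_i(Cy)+\chi'_yQ_i(Cy)\big).
\]
Adding $q$ multiplies this coefficient by $\e(\chi(\kappa))$, where $\chi=\sum_y\ell_1(y)\cdots\ell_d(y)\chi_y$ and the values of the $\ell_s$ are read as integers in $\{0,\dots,p-1\}$. So it suffices to show that $\chi\in\Lambda$ whenever the coefficient is non-zero.

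The function $S_i$ is a polynomial of degree at most $d$ on the vector space of affine maps $U\to V_i$. Since $Q_i$ has degree at most $d-1$,
\[
\partial^dS_i(C_1,\dots,C_d)=\sum_y\chi_y\,\partial^dP_i(C_1y,\dots,C_dy).
\]
Restrict each $C_s$ to the subspace of maps $y\mapsto\ell_s(y)v_s$, with $v_s\in V_i$. The form then becomes $\partial^d(\chi P_i)(v_1,\dots,v_d)$. Restricting one argument to a subspace cannot decrease the average of $\e(\partial^dS_i)$: with the other arguments fixed, the average over that argument is $1$ if the form vanishes identically in it, and $0$ otherwise. Doing this $d$ times and using \eqref{eq:phase},
\[
|\E\e(S_i)|^{2^d}\le\|\e(S_i)\|_{U^d}^{2^d}=\E\e(\partial^dS_i)\le\E\e(\partial^d(\chi P_i))=\|\e(\chi P_i)\|_{U^d}^{2^d}.
\]
Hence a non-zero coefficient forces $\chi\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
Almost surely, $X_U$ is a polynomial of degree at most $d$, and by Claim~\ref{cl:exact} its reduction modulo $K$ is $\Gamma(Z_U)$. Any two such polynomials differ by a $q$ as in Claim~\ref{cl:invariance}. Therefore:
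\begin{itemize}
\item[$(*)$] Given $Z_U$, the function $X_U$ is uniform among the polynomials $U\to G$ of degree at most $d$ whose reduction modulo $K$ is $\Gamma(Z_U)$.
\end{itemize}
For almost all $i$ the event $Z_{V_i}=Q_i$ has positive probability, as $Q$ is regular. On this event $P_i$ is one of the polynomials in $(*)$ for $U=V_i$. This proves (a) for $(P,Q)$.

For (b), let $(X,Z,Y)$ be an array and $W\subseteq U$. After a translation, $W$ and $U$ are linear subspaces. Let $\psi$ be a real function of $Y_W$, and put
\[
\xi=\E[\psi\mid X_U,Z_U]-\E[\psi\mid X_W,Z_U].
\]
We show that $\xi=0$ almost surely. Let $\mathcal K$ be the group of polynomials $U\to K$ of degree at most $d$ that vanish on $W$. By $(*)$, given $X_W$ and $Z_U$, the function $X_U$ is uniform on a coset of $\mathcal K$. So, viewing $\xi$ as a function of $(X_U,Z_U)$, we have $\E_{q\in\mathcal K}\xi(X_U+q,Z_U)=0$.

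Choose subspaces $D_1,D_2,\dots$ of equal dimension such that $U=W\oplus D_1$ and the sum $W\oplus D_1\oplus D_2\oplus\cdots$ is direct. Identify $U_s=W\oplus D_s$ with $U$ by a linear isomorphism that fixes $W$ pointwise, and let $\xi_s=\xi(X_{U_s},Z_{U_s})$. Since $(X,Z,Y)$ is an array,
\[
\E\psi\xi_s=\E\psi\xi=\E\xi^2=\E\xi_s^2 .
\]
The $\xi_s$ are pairwise orthogonal. Indeed, let $s\ne t$. Copy $q\in\mathcal K$ to $U_s$, and extend it to $U_s\oplus D_t$ by ignoring the last coordinate. The extension vanishes on $U_t$, so adding it to $X$ does not change $\xi_t$. By Claim~\ref{cl:invariance} it does not change $\E\xi_s\xi_t$ either. Averaging over $q$ gives $\E\xi_s\xi_t=0$. Bessel's inequality now yields $N\E\xi^2\le\E\psi^2$ for every $N$, so $\xi=0$.

Finally, apply the regularity of $Q$ to the array $(Z,(X,Y))$. The law of $(X_W,Y_W)$ given $Z_U$ depends only on $Z_W$. Hence
\[
\E[\psi\mid X_U,Z_U]=\E[\psi\mid X_W,Z_U]=\E[\psi\mid X_W,Z_W],
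\]
which is (b).
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:sampling}}

Suppose that Theorem~\ref{thm:sampling} fails for some $k$ and $\eps$. Then it has counterexamples $\phi_i$ and $f_i:V_i=\F^{n_i}\to[R]$, with $n_i\ge m_i\to\infty$. Let $A_i:\F^{m_i}\to V_i$ be a random embedding. Changing a cost changes every optimum by at most the sup norm of the difference. So we may replace $\phi_i$ by $\phi=\lim_i\phi_i$, which we drop from the notation. The random variables
\[
t_i=\opt(f_iA_i)-\opt(f_i)
\]
then satisfy $\lim_i\E|t_i|\ge\eps$. Since $|t|=2\max(t,0)-t$, the following two statements give a contradiction.
\begin{itemize}
\item[\textbf{(i)}] $\lim_i\E\max(t_i,0)=0$.
\item[\textbf{(ii)}] $\lim_i\E t_i\ge0$.
\end{itemize}

\subsection{Proof of (i)}

Let $g_i$ attain $\opt(f_i)$. Then $t_i\le\val(f_iA_i,g_iA_i)-\val(f_i,g_i)$. By (S), the mean of $\val(f_iA_i,g_iA_i)$ is $\val(f_i,g_i)+o(1)$. Two independent random affine maps on $\F^k$ are the restrictions of one on $\F^{2k+1}$ to two affinely independent subspaces. So by (S) in dimension $2k+1$, the second moment is $\val(f_i,g_i)^2+o(1)$. Thus the upper bound on $t_i$ tends to $0$ in $L^2$, and (i) follows.

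\subsection{Proof of (ii)}

Let $\zeta>0$ and $d=p^k$, take $L$ from Lemma~\ref{lem:continuity}, and put $\gamma=\zeta/L$. Apply Lemma~\ref{lem:weak} with $f$ constant and $h=f_i$. It gives a polynomial sequence $P$ of degree at most $d$, and $[0,1]$-valued maps $\Gamma_{i,a}$ on its target group, with $\|1_{f_i=a}-\Gamma_{i,a}(P_i)\|_{U^{d+1}}\le\gamma$. Putting $\Gamma_a=\lim_i\Gamma_{i,a}$, we have
\begin{equation}\label{eq:approx}
\lim_i\|1_{f_i=a}-\Gamma_a(P_i)\|_{U^{d+1}}\le\gamma\qquad(a\in[R]).
\end{equation}
By Proposition~\ref{prop:regular} we may append coordinates to $P$ and assume that it is regular.

Let $h_i:\F^{m_i}\to[R]$ attain $\opt(f_iA_i)$, and let $(X,Y,Y')$ be the limit of the random functions $(P_iA_i,f_iA_i,h_i)$. By (S), $(X,Y)$ is also the limit of $(P_i,f_i)$. Lemma~\ref{lem:condition} provides random functions $f_i',h_i':V_i\to[R]$ such that $(P_i,f_i',h_i')$ has limit $(X,Y,Y')$.

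The quantity $\val$ is an average over affine maps from $\F^k$, so the limit of its expectation is determined by the limit array. Hence
\begin{equation}\label{eq:value}
\lim_i\E\opt(f_i')\le\lim_i\E\val(f_i',h_i')=\lim_i\E\val(f_iA_i,h_i)=\lim_i\E\opt(f_iA_i).
\end{equation}
Likewise, the $2^{d+1}$-th power of the $U^{d+1}$ norm is an average over affine maps from $\F^{d+1}$. As $(P_i,f_i')$ and $(P_i,f_i)$ have the same limit, \eqref{eq:approx} gives
\[
\lim_i\E\|1_{f_i'=a}-\Gamma_a(P_i)\|_{U^{d+1}}^{2^{d+1}}\le\gamma^{2^{d+1}}.
\]
By Jensen's inequality, \eqref{eq:approx} and the triangle inequality, $\lim_i\E\|1_{f_i=a}-1_{f_i'=a}\|_{U^{d+1}}\le2\gamma$ for each $a$. Apply Lemma~\ref{lem:continuity} to $f_i,f_i'$, take expectations, and use \eqref{eq:value}:
\[
\lim_i\opt(f_i)\le\lim_i\E\opt(f_iA_i)+(2R+1)\zeta .
\]
Since $\zeta$ was arbitrary, this proves (ii), and with it Theorem~\ref{thm:sampling}. \qed

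\subsection{The test}

We conclude by proving Theorem~\ref{thm:main}. Given $\eps\in(0,1)$, apply Lemma~\ref{lem:penalty} and then Theorem~\ref{thm:sampling}, both with accuracy $\tau=\eps/40$. Let $m\ge\max(m_0,n_0)$ be such that $p^m\ge2/\eps$. For $n\ge m$ and a random embedding $A:\F^m\to\F^n$, the estimate $s=\opt_{\phi_n}(fA)$ can be computed with $p^m$ queries, and
\[
\E_A|s-\dist(f,\cP)|\le2\tau .
\]
In the oblivious case $\phi_n=\phi_m$, so $|s-\dist(fA,\cP)|\le\tau$. We then use the estimate $s=\dist(fA,\cP)$ instead, whose expected error is at most $3\tau$. This proves the inequality in the theorem. In both cases Markov's inequality gives $|s-\dist(f,\cP)|<\eps/4$ with probability greater than $2/3$.

To test $\cP_\delta$ we may assume $\delta+\eps<1$, since $\cP_\delta$ contains every function when $\delta\ge1$, and $\eps$ can be decreased. If $n<m$, read all of $f$. Otherwise accept if and only if $s\le\delta+\eps/4$. A member of $\cP_\delta$ is accepted with probability greater than $2/3$. If $f$ is $\eps$-far from $\cP_\delta$, then $\dist(f,\cP)>\delta+\eps/2$. Otherwise, changing at most $\lceil\eps p^n/2\rceil\le\eps p^n$ values of $f$ to agree with a nearest member of $\cP$ would give a member of $\cP_\delta$. So such an $f$ is rejected with probability greater than $2/3$. In the oblivious case the verdict depends only on $fA$, as required. \qed

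\end{document}
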